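\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Occ}{\mathsf{Occ}}

\title{A short proof for streaming periodicity with mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding the approximate periods of a string that is read only once. El Ghazi and Starikovskaya [ISAAC 2025] showed that all $k$-mismatch periods $p\le n/2$ of a string of length $n$, together with their mismatches, can be computed in $O(nk\log^5 n)$ time and $O(k^2\log^3 n)$ bits of space. Their proof builds on the Hamming distance sketch and the streaming pattern matching algorithm of Clifford et al.\ [SODA 2019] and on the structure theorem of Charalampopoulos et al.\ [FOCS 2020]. We give a short proof that uses only the sketch. A double-counting argument and Euclid's algorithm take the place of the structure theorem, and one simple table of sketches serves both for finding candidate periods and for verifying them. The proof covers the general, weighted form of the theorem, and it saves a factor of $\log n$ in both bounds above.
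\end{abstract}

\section{Introduction}

This work is about strings that nearly agree with a shifted copy of themselves. If the two copies differ in at most $k$ of the positions where they overlap, we speak of a \emph{$k$-mismatch period}. We look for such periods in the streaming model. Here an algorithm receives the characters from left to right and is charged for every bit that it keeps, so it cannot go back to compare the two copies.

Erg\"un, Jowhari, and Sa\u{g}lam~\cite{EJS10} solved the exact problem for periods up to $n/2$ in $O(\log^2 n)$ space,\footnote{All space bounds are in bits.} where $n$ is the length of the string. Mismatches were introduced by Erg\"un, Grigorescu, Sadeqi Azer, and Zhou~\cite{EGSZ17}. They showed that one pass requires $\Omega(n)$ space if periods of all lengths are sought, and $\Omega(k\log n)$ space for periods up to $n/2$ when $2<k=o(\sqrt n)$. For periods up to $n/2$ they also stated an upper bound of $O(k^4\log^9 n)$. El Ghazi and Starikovskaya~\cite{ES25} pointed out a gap in the proof of that bound, and gave an algorithm with $O(k^2\log^3 n)$ space and $O(nk\log^5 n)$ time. They applied it to strings with wildcards, improving on~\cite{EGSZ20}, and to periods under the edit distance.

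To our knowledge, the proof in~\cite{ES25} is the only one available for their theorem. It takes the Hamming distance sketch of Clifford, Kociumaka, and Porat~\cite{CKP19}, adapts the streaming pattern matching algorithm of the same paper, and applies the structure theorem of Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW20}. Most of the work goes into nearly periodic prefixes. There, the algorithm recovers the sketch of the repeated block by a majority vote, computes the sketch of a particular prefix of that block, and rebuilds the sketches it needs from these and from mismatch information. The two longest prefixes require a further procedure.

\paragraph*{Our results.}
We give a short proof of the theorem of El Ghazi and Starikovskaya in its general form (Theorem~\ref{th:main}). Apart from a textbook fact on commuting strings, the only result that we cite without proof is the sketch. We need no external pattern matching algorithm and no external structure theorem, we never look for a periodic string close to the input, and we treat all prefix lengths alike. The algorithm uses $O(k^2\log^2 n)$ space and $O(nk\log^4 n)$ time, a factor of $\log n$ less than before in each case.

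\paragraph*{Related work.}
Several of our ingredients are borrowed. Matching prefixes of doubling lengths is due to Porat and Porat~\cite{PP09}; see also~\cite{BG14} and, for the version with Hamming distance sketches,~\cite{CKP19}. Splitting the candidate periods into geometrically shrinking windows goes back to~\cite{EJS10} and is used in~\cite{EGSZ17,ES25}. Padding a set of candidates to an arithmetic progression by taking greatest common divisors appears in~\cite{EGSZ17}. From~\cite{ES25} we take the idea of finding an approximate period of a prefix as its first approximate self-overlap, and of extending the prefix until this period fails, to obtain a stronger filter.

Lemma~\ref{lem:many} is a weak form of the ``few matches or almost periodicity'' theorems of Bringmann, K\"unnemann, and Wellnitz~\cite{BKW19} and of~\cite{CKW20}, and the count in Lemma~\ref{lem:few} is in the spirit of their marking arguments. The observation that overlapping approximate occurrences give an approximate period is standard~\cite{CFPSS16,CKP19}. Finally, Bathie, Kociumaka, and Starikovskaya~\cite{BKS23} also keep prefix sketches for filtered positions, in order to recognise approximate squares in a stream.

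\section{Results and technical overview}

We use the word RAM with words of $\Theta(\log n)$ bits, and each character fits in a word. As in~\cite{ES25}, the length $n$ is known in advance. The output is written to a write-only stream. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-\gamma}$, for any constant $\gamma$ fixed beforehand.

\paragraph*{Notation and terminology.}
We write $[i\dd j]$ and $(i\dd j]$ for intervals of integers, and $T[i\dd j]$ and $T(i\dd j]$ for the corresponding substrings of the input $T=T[1\dd n]$. \emph{Time $t$} is the moment after $T[t]$ has been read. For strings $U,V$ of equal length, the \emph{mismatch information} is $\MI(U,V)=\{(i,U[i],V[i]) : U[i]\ne V[i]\}$, and the Hamming distance $\hd(U,V)$ is its size. The \emph{diameter} of a set $C$ of integers is $\max C-\min C$. The shifts at which the prefix of length $c$ occurs with at most $k$ mismatches form the set
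\[
  \Occ_k(c)=\{\,s\in[0\dd n-c] : \hd(T(s\dd s+c],\,T[1\dd c])\le k\,\}.
\]
We will often use that $\Occ_k(c)\subseteq\Occ_k(c')$ for $c'\le c$.

\subsection{\texorpdfstring{$k$}{k}-mismatch periods}

Following~\cite{ES25}, we call $p\in[1\dd n]$ a \emph{$k$-mismatch period} of $T$ if $\hd(T[p\dd n],T[1\dd n-p+1])\le k$. It is more convenient to work with the shift $s=p-1$, which we then call \emph{good}. Thus $s$ is good if and only if $s\in\Occ_k(n-s)$.

\begin{theorem}[Basic form of Theorem~\ref{th:main}]\label{th:basic}
Let $k\ge1$. There is a one-pass streaming algorithm that reports all $k$-mismatch periods $p\le n/2$ of a string $T$ of length $n$, each with $\MI(T[p\dd n],T[1\dd n-p+1])$. It takes $O(nk\log^4 n)$ time and $O(k^2\log^2 n)$ space, and is correct w.h.p.
\end{theorem}

To decide whether $s$ is good, it is enough to have the sketches of $T$ and of its prefixes of lengths $s$ and $n-s$. The problem is thus to remember prefix sketches at many positions. We group consecutive positions into a \emph{run} as long as the substrings between them commute. The text under a run is exactly periodic, so the sketches at its two ends determine all the others. This rule needs no knowledge of any period.

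We show that the occurrences of a prefix in a short window form $O(k)$ runs, so doubling the prefix length gives us the sketches at the positions $s$. The positions $n-s$ are harder, since we pass them before we know that the text around them is regular. We store them in runs all the same, and stop when there are too many runs. If we stop before reaching $n-s$ for a good shift $s$, then $s$ is one of only $O(k)$ shifts that pass a suitable filter, and for these we can afford a separate sketch each.

The application to wildcards in~\cite{ES25} inherits the new bounds.

\begin{theorem}\label{th:wildcards}
The periods $p\le n/2$ of a string of length $n$ with at most $k\ge 1$ wildcards can be computed in one pass, correctly w.h.p., in $O(nk\log^4 n)$ time and $O(k^2\log^2 n)$ space.
\end{theorem}
\begin{proof}
Treat the wildcard as an ordinary character. For a fixed shift, each wildcard takes part in at most two mismatches. Apply Theorem~\ref{th:basic} with threshold $2k$, and keep the periods for which every mismatch involves a wildcard.
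\end{proof}

\subsection{Weights and the full statement}

For the edit distance, El Ghazi and Starikovskaya need slightly more: a range that goes a little beyond $n/2$, and a weight for each period. A \emph{weight function} $w$ is a partial function from strings to integers of $O(\log n)$ bits with the following two properties.
\begin{itemize}
\item A deterministic streaming algorithm maintains the weight of the string read so far, or reports that it is undefined, in $t_w(n)\ge1$ time per character and $s_w(n)$ space.
\item If two of $w(U)$, $w(V)$, $w(UV)$ are defined, then all three are, and $w(UV)=w(U)+w(V)$.
\end{itemize}
These are the first two of the three properties listed in~\cite{ES25}; we do not use the third. As in that paper, the weight of $T[p\dd n]$ is reported as $w(T)-w(T[1\dd p-1])$, and as undefined if one of these terms is undefined. This is exactly $w(T[p\dd n])$ provided that $w(T)$ is defined, which holds in all their applications.

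\begin{theorem}[{Cf.~\cite[Theorem 2.10]{ES25}}]\label{th:main}
Let $k\ge1$ and $\Delta\ge0$ be integers, and let $w$ be a weight function. There is a one-pass streaming algorithm that reports all $k$-mismatch periods $p\le n/2+\Delta$ of a string $T$ of length $n$, each with the weight of $T[p\dd n]$ and with $\MI(T[p\dd n],T[1\dd n-p+1])$. It takes
\[
  O\bigl(nk\log^4 n+n\,t_w(n)\bigr)\ \text{time}\quad\text{and}\quad
  O\bigl(k^2\log^2 n+s_w(n)+\Delta k\log n\bigr)\ \text{space},
\]
and is correct w.h.p.
\end{theorem}

The bounds in~\cite{ES25} are $O(nk\,t_w(n)\log^5 n)$ time and $O(k^2\log^3 n+s_w(n)+\Delta(k\log n+s_w(n)))$ space, so Theorem~\ref{th:main} implies their theorem. Their two-pass algorithm for the edit distance calls that theorem as a black box and can call ours instead. We do not revisit that reduction.

\section{Proof of Theorem~\ref{th:main}}

We assume $4k\le n$. Otherwise, we can afford to store $T$ and the weights of its prefixes, and to try every shift naively.

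\subsection{Tools for the Hamming distance}

\begin{fact}[{\cite{CKP19}, Section 2 of the arXiv version}]\label{fact:sketch}
For $1\le\kappa\le n$, there is a randomised sketch $\sk(U)$ of $O(\kappa\log n)$ bits, defined for strings $U$ of length at most $n$, that supports the following operations. Each uses $O(\kappa\log n)$ space and is correct w.h.p.
\begin{enumerate}
\item From $\sk(U)$ and $\sk(V)$, where $|U|=|V|$, decide whether $\hd(U,V)\le\kappa$, and if so return $\MI(U,V)$, in $O(\kappa\log^3 n)$ time.
\item From two of $\sk(U)$, $\sk(V)$, $\sk(UV)$, compute the third in $O(\kappa\log n)$ time.
\item From $r\ge1$ and one of $\sk(U)$, $\sk(U^r)$, compute the other in $O(\kappa\log n)$ time.
\item Maintain a string $U$ under appending characters, in $O(\log^2 n)$ time each, and return $\sk(U)$ on request in $O(\kappa\log^2 n)$ time.
\end{enumerate}
\end{fact}

We use $\kappa=4k$ throughout, store the length of a string with its sketch, and write $F(i)=\sk(T[1\dd i])$. The algorithm computes $F(t)$ at every time $t$. Note that $F(i)$ and $F(j)$ give $\sk(T(i\dd j])$. Until Section~\ref{sec:end}, we assume that no sketch operation errs.

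Call a position $i\in[1\dd n-g]$ a \emph{$g$-break} if $T[i]\ne T[i+g]$. Let $B_g(a,b)$ be the number of $g$-breaks in $(a\dd b]$, and let $B_g(m)=B_g(0,m)$. For $m+g\le n$, we have $g\in\Occ_k(m)$ if and only if $B_g(m)\le k$. The next three statements hold for every $k\ge1$.

\begin{observation}\label{obs:copy}
Let $s\in\Occ_k(m+g)$. For all but at most $2k$ positions $i\in[1\dd m]$, the position $i$ is a $g$-break if and only if $s+i$ is. In particular, $B_g(s,s+m)\le B_g(m)+2k$.
\end{observation}
\begin{proof}
The equivalence can fail only if $T[i]\ne T[s+i]$ or $T[i+g]\ne T[s+i+g]$, and each of these happens for at most $k$ values of $i$.
\end{proof}

\begin{lemma}\label{lem:few}
If $C\subseteq\Occ_k(m+g)$ has diameter at most $m$ and $B_g(m)\ge4k$, then $|C|\le 6B_g(m)$.
\end{lemma}
\begin{proof}
Let $\beta=B_g(m)$. The interval $I=(\min C\dd\max C+m]$ is the union of the intervals $(s\dd s+m]$ for $s=\min C$ and $s=\max C$. By Observation~\ref{obs:copy}, it contains at most $2(\beta+2k)\le3\beta$ $g$-breaks. Hence there are at most $3\beta^2$ pairs $(i,j)$ of $g$-breaks with $i\in[1\dd m]$ and $j\in I$. By the same observation, every $s\in C$ equals $j-i$ for at least $\beta-2k\ge\beta/2$ of these pairs. So $|C|\le6\beta$.
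\end{proof}

\begin{lemma}\label{lem:many}
Suppose that $C\subseteq\Occ_k(2\ell)$ has diameter at most $\ell$ and that $|C|>96k$. Then the set $G=\{g\in[1\dd\ell] : B_g(\ell)\le4k\}$ is non-empty, and all elements of $C$ are congruent modulo $\min G$.
\end{lemma}
\begin{proof}
Let $s$ and $s+g$ be in $C$, with $g>0$. Both $T[1\dd\ell]$ and $T(g\dd g+\ell]$ are within distance $k$ of $T(s+g\dd s+g+\ell]$, so $B_g(\ell)\le2k$ and $g\in G$. It therefore suffices to show that $G$ is closed under positive differences: repeated subtraction then shows that $\min G$ divides every element of $G$.

Let $u>v$ be in $G$, let $g=u-v$, and let $i\in[1\dd\ell]$ be a $g$-break.
\begin{itemize}
\item If $i\le v$, then $T[i+u]$ differs from $T[i]$ or from $T[i+g]$. So $i$ is a $u$-break, or $i+g\le\ell$ is a $v$-break.
\item If $i>v$, then $T[i-v]$ differs from $T[i]$ or from $T[i+g]$. So $i-v$ is a $v$-break or a $u$-break.
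\end{itemize}
Each case accounts for at most $B_u(\ell)+B_v(\ell)\le8k$ positions $i$, so $B_g(\ell)\le16k$. If we had $B_g(\ell)>4k$, then Lemma~\ref{lem:few} with $m=\ell$ would give $|C|\le96k$. Hence $g\in G$.
\end{proof}

We now describe how sketches are stored. A \emph{table} receives positions $i\in[0\dd n]$ in increasing order, each with $F(i)$. A \emph{look-up} of a position $i$ either fails or returns $F(i)$, and it must not fail if $i$ has been inserted.

\begin{lemma}\label{lem:table}
A table can be kept as a sequence of runs, each of $O(k\log n)$ bits, so that an insertion creates at most one run. With $\rho$ runs, an insertion or a look-up takes $O(\rho+k\log^3 n)$ time. If the inserted positions lie in $[y\dd z]$ and are all congruent modulo $q$, then $\rho\le1+B_q(y,z-q)$.
\end{lemma}
\begin{proof}
A \emph{run} is a group of consecutively inserted positions such that the substrings between neighbouring positions are all powers of one primitive string. For each run we keep only its first and last positions $a$ and $b$, the sketches $F(a)$ and $F(b)$, and the greatest common divisor $g$ of the gaps between its positions ($g=0$ if $a=b$). If $a<b$, then $T(a\dd b]=Q^{(b-a)/g}$ for a string $Q$ of length $g$.

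To look up $i$, search for a run with $a\le i\le b$ and $i=a+jg$ for an integer $j\ge0$, and fail if there is none. If $i=a$, return $F(a)$. Otherwise, use Fact~\ref{fact:sketch} to compute in turn $\sk(T(a\dd b])$, $\sk(Q)$, $\sk(Q^j)$, and $F(i)$.

The first inserted position starts a run. To insert a later position $i$, take the last run, let $U=T(a\dd b]$ and $V=T(b\dd i]$, and compare $\sk(UV)$ with $\sk(VU)$. Two non-empty strings commute if and only if they are powers of the same primitive string~\cite[Section 1.3]{Lothaire}. So if $UV=VU$, which includes the case $a=b$, we may add $i$ to the run: we replace $g$ by $\gcd(g,i-b)$, and then $b$ and $F(b)$ by $i$ and $F(i)$. Otherwise, $i$ starts a new run.

Suppose that all positions are congruent modulo $q$, and that $i$ starts a new run in this way. Then $q$ divides $|U|$ and $|V|$, but $UV\ne VU$. Hence $UV=T(a\dd i]$ is not a power of a string of length $q$, and $(a\dd i-q]$ contains a $q$-break. These intervals, one for each run except the last, are disjoint and contained in $(y\dd z-q]$.
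\end{proof}

\subsection{Structure of the algorithm}\label{sec:structure}

The algorithm has two parts that run side by side. The first compares the end of the text read so far with any prefix whose sketch we supply. To \emph{test} a length $c\in[1\dd t]$ at time $t$ is to decide whether the shift $s=t-c$ belongs to $\Occ_{4k}(c)$. If it does, the test \emph{succeeds} and returns $F(s)$ and $\MI(T(s\dd t],T[1\dd c])$. A test therefore also tells us whether $s\in\Occ_k(c)$.

\begin{proposition}\label{prop:test}
Using $O(k^2\log^2 n)$ space and $O(k\log^4 n)$ time per character, we can process $T$ so that, at any time $t$, any length $c\in[1\dd t]$ can be tested in $O(k\log^3 n)$ time, given $F(c)$.
\end{proposition}

The second part uses such tests to choose which sketches to save.

\begin{proposition}\label{prop:save}
Within the same bounds, we can process $T$ so that the following holds at time $n$. Given a shift $s\in[0\dd n-1]$ with $s\le n/2-1$, in $O(k\log^3 n)$ time we either return $F(n-s)$ or fail, and we do not fail if $s$ is good.
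\end{proposition}

In addition, we save $F(n-s)$ in an array for the at most $\Delta$ shifts $s<n$ with $n/2-1<s\le n/2+\Delta-1$. At time $n$, we go through all shifts $s<n$ with $s\le n/2+\Delta-1$. Whenever $F(n-s)$ is available, we test the length $n-s$. If the test shows that $s\in\Occ_k(n-s)$, we report $p=s+1$ with its mismatch information. This reports exactly the required periods.

\subsection{The algorithm for testing prefixes}\label{sec:test}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
There is one \emph{level} for each power of two $m\le n$, and it keeps $F(m)$ from time $m$ on. The level splits the shifts into blocks of $\lceil m/2\rceil$ consecutive integers and has one table per block. At every time $t\ge m$, it tests the length $m$. If the test succeeds, it inserts the shift $t-m$ into the table of its block. Thus each $s\in\Occ_{4k}(m)$ is inserted at time $s+m$. A table is deleted once all shifts of its block are smaller than $t-2m$. So only blocks that meet $[t-2m\dd t-m]$ have non-empty tables, and there are at most three of them.

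To test $c$ at time $t$, we first find $F(s)$ for $s=t-c$. If $c=1$, we use $F(t-1)$, kept from the previous step. Otherwise, let $m$ be the power of two with $m<c\le2m$, and look up $s$ at level $m$. If $s\in\Occ_{4k}(c)$, then $s\in\Occ_{4k}(m)$ and $t-2m\le s<t-m$, so $s$ was inserted before time $t$ and its table still exists. If the look-up fails, we may therefore answer no. Otherwise, we compute $\sk(T(s\dd t])$ from $F(s)$ and $F(t)$ and compare it with $F(c)$.

It remains to show that every table has $O(k)$ runs. This is trivial for $m=1$, so let $m=2\ell$. The set $C$ of shifts inserted into a table is a subset of $\Occ_{4k}(2\ell)$ of diameter less than $\ell$. We apply Lemma~\ref{lem:many} with $4k$ in place of $k$. Either $|C|\le384k$, and we are done, or the elements of $C$ are congruent modulo some $q\le\ell$ with $B_q(\ell)\le16k$. In the latter case, let $y=\min C$. Then $C\subseteq[y\dd y+\ell]$, and Observation~\ref{obs:copy} gives $B_q(y,y+\ell)\le16k+8k$. By Lemma~\ref{lem:table}, there are at most $24k+1$ runs.

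Hence a test takes $O(k\log^3 n)$ time. Each of the $O(\log n)$ levels occupies $O(k^2\log n)$ bits and performs at most one test and one insertion per character.
\end{proof}

\subsection{The algorithm for saving sketches}

\begin{proof}[Proof of Proposition~\ref{prop:save}]
For each power of two $\ell\le n/2$, define the \emph{window}
\[
  W=\{\,s\ge0 : 2\ell\le n-2s<4\ell\,\}.
\]
The windows partition the shifts $s\le n/2-1$, and we handle each of them separately. The window $W$ has diameter less than $\ell$, and
\begin{equation}\label{eq:window}
  s'+2\ell\le n-s\qquad\text{for all } s,s'\in W,
\end{equation}
because both $s$ and $s'$ are at most $n/2-\ell$. Write $C_c=\Occ_k(c)\cap W$. At each time, after updating the levels of Proposition~\ref{prop:test}, we advance the following three processes in the order given.

\begin{enumerate}
\item \textbf{Follow one approximate period.}
Let $q$ be the smallest $g\in[1\dd\ell]$ with $B_g(\ell)\le4k$. We find it at time $\ell+q$, by testing the length $\ell$ at times $\ell+1,\dots,2\ell$ until the first success. Then, at each time $t=\ell+2q,\ell+3q,\dots$, we test the length $t-q$, using the sketch kept from time $t-q$. This test succeeds if and only if $B_q(t-q)\le4k$. Let $x$ be the first time at which it does not. At that time we keep $F(x)$ and end the process. Note that $q$ or $x$ may be undefined.

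\item \textbf{List the first candidates.}
For $c=2\ell$, and for $c=x$ if $x$ is defined, we test the length $c$ at every time from $c$ on. This detects each $s\in C_c$ at time $s+c$. We put the first $96k$ elements of $C_c$ in a list. At any time $t$ such that $n-t$ is in one of the two lists, we save $F(t)$.

\item \textbf{Fill a table until it is too large.}
Suppose that $q$ is defined and that $C_{2\ell}$ is non-empty, and let $s_0=\min C_{2\ell}$. For each $s\in W$ with $s\equiv s_0\pmod q$, we insert the position $n-s$ into a table at time $n-s$, provided that the table has at most $6k+1$ runs at that moment. By~\eqref{eq:window}, we know $q$ and $s_0$ in time, since $s_0+2\ell\le n-s$.
\end{enumerate}

Given $s\in W$ at time $n$, we search for $F(n-s)$ among the sketches saved by Process~2 and in the table of Process~3. Each window keeps $O(k)$ sketches and performs a constant number of tests, insertions, and list scans per character. As there are $O(\log n)$ windows, the time and space bounds follow.

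Now let $s\in W$ be good. Then $s\in C_c$ for every $c\le n-2s$, and $s+c\le n-s$ for such $c$. Consequently, Process~2 saves $F(n-s)$ if one of its lengths $c$ satisfies $c\le n-2s$ and $|C_c|\le96k$. The length $c=2\ell$ satisfies the first condition, so we may assume that $|C_{2\ell}|>96k$. By Lemma~\ref{lem:many}, $q$ is then defined and $s\equiv s_0\pmod q$. Two cases remain.

\emph{Case 1: $x$ is defined and $x\le n-2s$.}
Since $B_q(\ell)\le4k<B_q(x-q)$, there is an $m\in(\ell\dd x-q]$ with $B_q(m)=4k+1$. The set $C_x$ is contained in $\Occ_k(m+q)$ and has diameter less than $m$. Lemma~\ref{lem:few} gives $|C_x|\le6(4k+1)\le96k$, so Process~2 saves $F(n-s)$.

\emph{Case 2: $x$ is undefined or $x>n-2s$.}
Let $t$ be the largest of the numbers $\ell+q,\ell+2q,\dots$ that does not exceed $n-2s$. It exists because $\ell+q\le2\ell\le n-2s$. The test of Process~1 at time $t$ succeeded, so $B_q(t-q)\le4k$. As $t>n-2s-q$ and $s\in\Occ_k(t)$, Observation~\ref{obs:copy} gives
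\[
  B_q(s,\,n-s-2q)\le B_q(s,\,s+t-q)\le6k.
\]
The positions that Process~3 inserts before time $n-s$ are congruent to $n-s$ modulo $q$, and they exceed $s$ by~\eqref{eq:window}. So they lie in $[s\dd n-s-q]$, and by Lemma~\ref{lem:table} they form at most $6k+1$ runs. Hence Process~3 inserts $n-s$.
\end{proof}

\subsection{Weights and final analysis}\label{sec:end}

Let $\omega(i)=w(T[1\dd i])$, with $\omega(0)=0$. We compute $\omega(t)$ at every time $t$. To report weights, it suffices to make each successful test return $\omega(s)$, or say that it is undefined, along with $F(s)$. For $c=1$, we keep $\omega(t-1)$ from the previous step.

For $c\ge2$, we give each table of Section~\ref{sec:test} a twin. The twin receives only those shifts $s$ for which $\omega(s)$ is defined, and it stores $\omega(a)$ and $\omega(b)$ with each run. It has $O(k)$ runs, because the bound in Section~\ref{sec:test} applies to any subset of the shifts. Consider a run of the twin with $a<b$ and $T(a\dd b]=Q^{(b-a)/g}$. The substrings between its neighbouring positions have defined weights, and they are powers of $Q$ whose exponents have greatest common divisor $1$. If $w(Q^e)$ and $w(Q^f)$ are defined and $e>f$, then so is $w(Q^{e-f})$. By Euclid's algorithm, $w(Q)$ is defined, and therefore
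\[
  \omega(a+jg)=\omega(a)+\frac{jg}{b-a}\,\bigl(\omega(b)-\omega(a)\bigr)
  \qquad\text{for } 0\le j\le (b-a)/g.
\]
When a test succeeds, its shift $s$ has been inserted into the original table, and we look it up in the twin. If this look-up succeeds, we read off $\omega(s)$ from the run or from the formula. If it fails, then $s$ was not inserted into the twin, so $\omega(s)$ is undefined.

Propositions~\ref{prop:test} and~\ref{prop:save}, together with the at most $n$ final tests, account for $O(nk\log^4 n)$ time and $O(k^2\log^2 n)$ space, and the twins change only the constants. The array of Section~\ref{sec:structure} adds $O(\Delta k\log n)$ space. Computing $\omega$ adds $O(n\,t_w(n))$ time and $s_w(n)$ space.

Finally, consider the execution in which no sketch operation errs. Its sequence of operations, and the strings that they involve, are determined by the input and do not depend on the random choices. There are polynomially many operations, so by the union bound the real execution coincides with this one w.h.p. We abort if a table ever exceeds its bound on the number of runs, so the time and space bounds hold even after an error. This proves Theorem~\ref{th:main}. Theorem~\ref{th:basic} is the case $\Delta=0$ and $w\equiv0$.

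\end{document}
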